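\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\EX}{\exists{\bigcirc}}
\newcommand{\EU}{\mathbin{\exists\mathrm{U}}}
\newcommand{\AU}{\mathbin{\forall\mathrm{U}}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Dur}{\mathrm{Duration}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Stay}{\mathrm{Stay}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Reach}{\mathrm{Reach}}

\begin{document}

\title[Few Resets Suffice]{Real-Time Model-Checking with Parameters:\\ Few Resets Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Bruy\`ere and Raskin on
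parametric TCTL over discrete-timed automata with one parametric clock. The
theorem says that the clock and parameter values satisfying a formula of the
fragment F-PTCTL are described by a computable guard. We cut the relevant runs
into a number of pieces that does not depend on the parameters, and eliminate
the cut points with one elementary lemma on difference constraints. Neither
normal forms for automata nor rational expressions are needed. The proof
covers every formula without equality subscripts, which also answers a
question left open by these authors.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we return to real-time model-checking in the case where the
system and its specification share unknown parameters.

Alur, Henzinger and Vardi prove in \cite{AHV} that emptiness is decidable for
discrete-timed automata with one parametric clock. Bundala and Ouaknine lower
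the complexity of this problem in \cite{BO}. Tan and Wang show in the recent
preprint \cite{TW} that a second parametric clock makes it undecidable.

Bruy\`ere and Raskin consider in \cite{BR} one parametric clock together with
PTCTL, a version of TCTL with parameters. They show that equality subscripts
lead to undecidability. Their main theorem \cite[Section~3.2]{BR} concerns the
fragment F-PTCTL, which has no equality subscripts and no lower bounds on the
universal until. It translates each quantifier-free formula of this fragment,
at each state, into a guard on the clock and the parameters. We know of no
proof of it other than the original one. Later work by Andr\'e, Arcile and
Lefaucheux \cite{AAL} describes the exact durations of one-clock automata, in
extensions of Presburger arithmetic that are undecidable in general.

A small example shows what we exploit. Take two states $p$ and $p'$, each with
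a loop that lets one time unit pass. State $p$ has the invariant
$x\leq\theta_1$. When $x=\theta_1$ in $p$, the automaton instantly either
resets $x$ and stays in $p$, or moves to $p'$, the only state labeled by
$\sigma$. From $(p,0)$, the possible arrival times in $p'$ are
$\theta_1,2\theta_1,3\theta_1,\dots$ Presburger arithmetic cannot describe
this set in terms of $\theta_1$. However,
\begin{enumerate}
\item[(i)] $\neg\sigma\EU_{\leq\theta_2}\sigma$ holds iff
  $\theta_1\leq\theta_2$;
\item[(ii)] $\neg\sigma\EU_{\geq\theta_2}\sigma$ holds iff
  $\theta_1\geq\theta_2$ or $\theta_1\geq1$.
\end{enumerate}
An upper bound is met by a run with few resets. A lower bound is met by such a
run, or by repeating a cycle of positive duration that has few resets. The
same is true in every automaton, where ``few'' means at most the number of
states.

We obtain from this observation a self-contained proof of the main theorem of
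\cite{BR}, with the same guards in the hypothesis and in the conclusion. The
original proof normalizes the automaton, simplifies its reset-free parts by
three rounds of transformations, and runs an induction on equality tests. It
then forms rational expressions whose letters are formulae, and analyses them
by five further inductions. All this is replaced here by the four short lemmas
of Section~\ref{sec:dur}. At the cost of one more identity, we also treat
lower bounds on the universal until. Decidability for this larger logic was
claimed in the conference version of \cite{BR}. The journal version withdraws
the claim and leaves the question open.

Section~\ref{sec:def} fixes the definitions and says which ideas are borrowed.
Section~\ref{sec:dec} derives the theorem from two propositions, which are
proved in Section~\ref{sec:dur}. Section~\ref{sec:conc} concludes.

\section{Parameters in the Model and in the Logic}\label{sec:def}

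This section recalls the setting of \cite{BR}.

\begin{notation}
A \emph{valuation} is a map $v:\Theta\to\N$ on a finite set $\Theta$ of
\emph{parameters}. A \emph{linear term} $\alpha,\beta,\dots$ is an expression
$\sum_ic_i\theta_i+c$ with coefficients in $\Z$. A \emph{guard}, or
$\mathsf B_{x,\Theta}$ formula, is a boolean combination of atoms
$x\sim\alpha$ and $\alpha\sim\beta$. Here $x$ is the clock, and $\sim$ is one
of $=,<,\leq,>,\geq,\equiv_{a,\leq},\equiv_{a,\geq}$, with $a\geq1$ a
constant. The last two symbols mean ``congruent modulo $a$ and $\leq$'' and
``congruent modulo $a$ and $\geq$''. When $v$ is fixed, we write $\alpha$ for
its value under $v$.
\end{notation}

\subsection{Parametric Timed Automata}

\begin{defi}
An \emph{automaton} $\A=(Q,E,\mathsf L,\mathsf I)$ has finitely many states
and edges. Each state $q\in Q$ carries a set $\mathsf L(q)$ of atomic
propositions and a guard $\mathsf I(q)$, its \emph{invariant}. Each edge in $E$
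has the form $e=(q,\tau,g,r,q')$, where $\tau\in\{0,1\}$, $g$ is a guard and
$r\subseteq\{x\}$. Put $x_e=0$ if $r=\{x\}$ and $x_e=x+\tau$ otherwise, and
let $h_e$ be the guard
\[
h_e(x)=\mathsf I(q)(x)\wedge g(x+\tau)\wedge\mathsf I(q')(x_e).
\]
The set of \emph{configurations} is $C=Q\times\Z$. Given $v$, edge $e$ yields
a \emph{transition} $(q,x)\to(q',x_e)$ of duration $\tau$ whenever $h_e(x)$
holds. This transition is a \emph{reset} if $r=\{x\}$.

A \emph{finite run} is a finite, possibly empty, path of transitions. Its
\emph{duration} is the sum of their durations. A \emph{run} is an infinite
path $c_0\to c_1\to\cdots$ of infinite total duration. We write $D_i$ for the
duration of its first $i$ transitions.
\end{defi}

\subsection{Parametric Timed CTL Logic}

\begin{defi}
The quantifier-free formulae of PTCTL are generated by
\[
\varphi::=\sigma\mid\alpha\sim\beta\mid\neg\varphi\mid\varphi\vee\varphi
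\mid\EX\varphi\mid\varphi\EU_{\sim\alpha}\varphi
\mid\varphi\AU_{\sim\alpha}\varphi,
\]
with $\sigma$ an atomic proposition and ${\sim}\in\{=,<,\leq,>,\geq\}$. A
missing subscript means $\geq0$. A general formula has in addition a prefix of
quantifiers over parameters, which range over $\N$. A formula is
\emph{equality-free} if none of its subscripts is of the form $=\alpha$. It is
in F-PTCTL if, moreover, each $\AU$ has subscript $<\alpha$, $\leq\alpha$ or
$\geq0$.
\end{defi}

\begin{defi}
Fix $\A$ and $v$, and let $X,Y\subseteq C$. A \emph{witness} for $(X,Y)$ on a
run $(c_j)_{j\geq0}$ is a position $i$ with $c_i\in Y$ and $c_j\in X$ for all
$j<i$. A configuration $c$ belongs to
\begin{itemize}
\item $\Run(\A)$ if some run starts at $c$;
\item $\EX Y$ if some run from $c$ has $c_1\in Y$;
\item $X\EU_{\sim\alpha}Y$ if some run from $c$ has a witness $i$ with
  $D_i\sim\alpha$;
\item $X\AU_{\sim\alpha}Y$ if every run from $c$ has such a witness.
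\end{itemize}
These operations interpret the temporal operators. Negation is the complement
$\overline X=C\setminus X$, and disjunction is union. Finally, $\sigma$
(resp.\ $\alpha\sim\beta$) denotes the set of $(q,x)\in\Run(\A)$ such that
$\sigma\in\mathsf L(q)$ (resp.\ $\alpha\sim\beta$ holds). We write
$c\models_v\varphi$ when $c$ is in the set denoted by $\varphi$.
\end{defi}

\subsection{Problems}

Both problems take as input an automaton, a formula $f$ and a configuration
$(q,x_0)$ with $x_0\in\N$. \emph{Parameter synthesis} asks for a symbolic
description of the values of the unquantified parameters for which $f$ holds
at $(q,x_0)$. \emph{Model-checking} asks whether $f$ holds there, when all the
parameters are quantified.

\subsection{Comments}

\begin{enumerate}
\item We admit negative clock values only to avoid side conditions. They are
  not reachable from $Q\times\N$, so satisfaction on $Q\times\N$ is that of
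  \cite{BR}.
\item We keep from \cite{BR} the induction on formulae and, in substance, the
  statements of Propositions~\ref{prop:run} and~\ref{prop:dur}. We also keep
  the ideas of inserting computed guards into the automaton and of tracking
  the clock modulo a constant. No result of \cite{BR} is assumed.
\item Cutting runs at resets and at parameter values, and measuring the pieces
  by arithmetic progressions, is familiar from the emptiness problem
  \cite{AHV,BO}. The alternative between a long acyclic path and a positive
  cycle is used without parameters by Laroussinie, Markey and Schnoebelen
  \cite{LMS}. Identities \eqref{eq:au}--\eqref{eq:augeq} adapt known
  equivalences of CTL and TCTL, for which see also \cite{LMS}.
  Lemma~\ref{lem:qe} is an easy case of Cooper's method \cite{Cooper};
  Clemente and Lasota use a similar lemma for clocks in \cite{CL}. What we add
  is that these arguments can all be carried out in one logic of differences,
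  uniformly in the parameters, and that this logic returns precisely the
  guards.
\end{enumerate}

\section{Decision Problems}\label{sec:dec}

This section is devoted to the following statement. Its restriction to F-PTCTL
is the main theorem of \cite{BR}.

\begin{thm}\label{thm:main}
From an automaton $\A$, a state $q$ and a quantifier-free, equality-free
formula $\varphi$, one can compute a $\mathsf B_{x,\Theta}$ formula
$\Delta_{q,\varphi}(x,\Theta)$ such that, for all valuations $v$ and all
$x_0\in\N$,
\[
(q,x_0)\models_v\varphi\quad\text{iff}\quad
\Delta_{q,\varphi}(x_0,v(\Theta))\text{ is true.}
\]
\end{thm}

From now on, sets of configurations may depend on $v$. Such a set $X$ is
\emph{definable} if we can compute guards $X_q$, $q\in Q$, such that under
every valuation, $(q,x)\in X$ iff $X_q(x)$ holds. Definable sets are closed
under boolean operations. The next two propositions are established in
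Section~\ref{sec:dur}.

\begin{proposition}\label{prop:run}
For every automaton $\A$, the set $\Run(\A)$ is definable.
\end{proposition}

\begin{proposition}\label{prop:dur}
Let $\A$ be an automaton, $T$ a definable set, $\alpha$ a linear term and
${\sim}\in\{\leq,\geq\}$. Let $\Dur^{\sim\alpha}(\A,T)$ be the set of
configurations from which a finite run of duration $\sim\alpha$ leads to $T$.
This set is definable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Atomic formulae denote definable sets by Proposition~\ref{prop:run}. By
induction, it is enough to show that the temporal operators map definable sets
$X,Y$ to definable sets. The subscripts $<\alpha$ and $>\alpha$ are the same
as $\leq\alpha-1$ and $\geq\alpha+1$.

\smallskip\noindent\emph{Existential operators.}
Put $T=Y\cap\Run(\A)$. At state $q$, the set $\EX Y$ is defined by the
disjunction of $h_e(x)\wedge T_{q'}(x_e)$ over the edges $e=(q,\tau,g,r,q')$.

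Let $\A|X$ be the automaton obtained by replacing $g(x)$ with
$g(x)\wedge X_q(x-\tau)$ in every edge $(q,\tau,g,r,q')$. This adds the
conjunct $X_q(x)$ to $h_e(x)$, so the transitions of $\A|X$ are those of $\A$
whose source is in $X$. Hence
\[
X\EU_{\sim\alpha}Y=\Dur^{\sim\alpha}(\A|X,\,T),
\]
which is definable by Proposition~\ref{prop:dur}.

\smallskip\noindent\emph{Universal operators.}
Put $Z=X\AU Y$. In view of the previous case and of
Proposition~\ref{prop:run}, it suffices to prove
\begin{align}
\overline Z&=\Run(\A|\overline Y)\ \cup\
  \bigl(\overline Y\EU(\overline X\cap\overline Y)\bigr),\label{eq:au}\\
X\AU_{\leq\alpha}Y&=Z\setminus
  \bigl(\overline Y\EU_{>\alpha}C\bigr),\label{eq:auleq}\\
X\AU_{\geq\alpha}Y&=Z\setminus
  \bigl(C\EU_{<\alpha}(\overline X\cup\EX\overline Z)\bigr).\label{eq:augeq}
\end{align}

A run has no witness for $(X,Y)$ iff it never visits $Y$, or it visits
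$\overline X$ strictly before its first visit to $Y$. This gives
\eqref{eq:au}.

Both sides of \eqref{eq:auleq} are contained in $Z$. On a run from $Z$, the
first visit to $Y$ is the earliest witness. It occurs later than time $\alpha$
iff there is a position $j$ with $D_j>\alpha$ and $c_0,\dots,c_{j-1}\notin Y$.
This gives \eqref{eq:auleq}, and completes the proof for F-PTCTL.

Both sides of \eqref{eq:augeq} are contained in $Z$, and equal $Z$ if
$\alpha\leq0$. Let $\alpha>0$. If $c$ is in the subtracted set, some run from
$c$ has a position $j$ with $D_j<\alpha$ and
$c_j\in\overline X\cup\EX\overline Z$. When $c_j\in\EX\overline Z$, we can
choose the continuation after $c_j$ so that the suffix starting at $c_{j+1}$
has no witness for $(X,Y)$. In both cases the run has no witness $i>j$, hence
none with $D_i\geq\alpha$. Conversely, let $c$ be outside the subtracted set.
On any run from $c$, take the last $j$ with $D_j<\alpha$, which exists since
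time diverges. Then $c_0,\dots,c_j\in X$ and $c_{j+1}\in Z$. So the run has a
witness $i>j$, and $D_i\geq\alpha$.
\end{proof}

\begin{cor}
For equality-free PTCTL, and in particular for F-PTCTL, the answer to
parameter synthesis is a computable Presburger formula, and model-checking is
decidable.
\end{cor}

\begin{proof}
Let $\varphi$ be the quantifier-free part of $f$. Put the quantifier prefix of
$f$ in front of $\Delta_{q,\varphi}(x_0,\Theta)$. The result is a formula of
Presburger arithmetic, the first-order theory of $(\N,+,\leq)$, and this
theory is decidable (see \cite{Cooper}).
\end{proof}

\section{Durations}\label{sec:dur}

It remains to prove Propositions~\ref{prop:run} and~\ref{prop:dur}. We first
introduce a logic in which intermediate clock values can be quantified away.
We then describe in this logic the finite runs of an arbitrary automaton $\A$,
first without resets and then with resets.

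\subsection{Difference Formulae}

We use \emph{variables} $x,y,z,\dots$ that range over $\Z$ and are distinct
from the parameters. A \emph{term} is either $\alpha$ or $y+\alpha$, with $y$
a variable and $\alpha$ a linear term. \emph{Difference formulae} are built
from atoms $s\leq s'$ and $s\equiv s'\pmod a$, where $s,s'$ are terms and
$a\geq1$ is a constant, by boolean connectives and quantifiers over variables.
Parameters are never quantified.

Substituting a term for a variable yields again a difference formula. Up to
moving linear terms across a comparison and cancelling $x$ when it occurs on
both sides, the quantifier-free difference formulae in the single variable $x$
express exactly the guards.

\begin{lemma}\label{lem:qe}
Every difference formula is effectively equivalent to a quantifier-free one.
In particular, if its only free variable is $x$, it is effectively equivalent
to a guard.
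\end{lemma}

\begin{proof}
It suffices to treat $\exists y\,\chi(y)$ with $\chi$ quantifier-free. Write
each inequality that depends on $y$ as $y\leq s$ or $s\leq y$, with $s$ a term
without $y$. Let $S$ consist of these terms $s$ and of $0$. Let $m\geq1$ be a
common multiple of the moduli. We claim that
\[
\exists y\,\chi(y)\iff\bigvee_{s\in S}\ \bigvee_{-m\leq i\leq m}\chi(s+i).
\]
Only the implication from left to right needs proof. Fix the parameters and
the other variables, and take a solution $y$ with $|y|$ minimal. If
$|y|\leq m$, use $s=0$. Otherwise, moving $y$ by $m$ towards $0$ makes $\chi$
false. This move changes the truth value of no congruence, so it changes that
of some $y\leq s$ or $s\leq y$. Thus $|y-s|\leq m$.
\end{proof}

We now call a relation on states and integers \emph{definable} if, for each
choice of its state arguments, we can compute a difference formula that
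describes it under all valuations. By Lemma~\ref{lem:qe}, this agrees with the
earlier meaning for sets of configurations. Definable relations are closed
under boolean operations and under quantification over integers and over the
finite set $Q$. Hence they are closed under composition.

\subsection{Durations without Resets}

Let $\Free(p,x,p',y)$ mean that a finite run without resets leads from $(p,x)$
to $(p',y)$. The duration of such a run is $y-x$.

\begin{lemma}\label{lem:free}
The relation $\Free$ is definable.
\end{lemma}

\begin{proof}
Let $m\geq1$ be a common multiple of the moduli in the guards $h_e$. A
congruence $x\equiv\beta\pmod a$ is the disjunction, over $0\leq i<m$, of
``$x\equiv i\pmod m$ and $i\equiv\beta\pmod a$''. So all the $h_e$ are boolean
combinations of the congruences $x\equiv i\pmod m$ and of finitely many atoms
$\chi_1,\dots,\chi_k$, each of which has the form $x\leq\beta$ or does not
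contain $x$. A \emph{mode} $\mu(x)$ is a conjunction that chooses $\chi_j$ or
$\neg\chi_j$ for each $j$. Under any valuation, the modes partition $\Z$ into
at most $k+1$ nonempty intervals.

We first describe the runs that stay in one mode $\mu$. Together, $\mu$ and
the residue $i$ of $x$ modulo $m$ determine the truth value of every $h_e(x)$.
Form the finite graph on $Q\times\Z/m\Z$ that has an arc
$(q,i)\to(q',i+\tau)$ of weight $\tau$ for each edge
$e=(q,\tau,g,\varnothing,q')$ such that $\mu$ and $i$ make $h_e$ true. This
graph does not depend on $v$. Let $P=P(\mu,p,i,p')$ be the set of weights of
its paths from $(p,i)$ to a vertex with state $p'$.

Let $V_d$ be the set of vertices reached from $(p,i)$ by paths of weight $d$.
Then $V_{d+1}$ is obtained from $V_d$ by following one arc of weight $1$ and
any number of arcs of weight $0$. By computing these sets until one repeats,
we find $b\geq0$ and $a\geq1$ with $V_{d+a}=V_d$ for all $d\geq b$. Hence $P$
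is effectively a finite union of sets $\{d\}$ and $d+a\N$, and ``$y-x\in P$''
is a difference formula. Put
\[
\Stay(p,x,p',y)=\bigvee_{\mu,\,i}\Bigl(\mu(x)\wedge\mu(y)\wedge
x\equiv i\ (\mathrm{mod}\ m)\wedge y-x\in P(\mu,p,i,p')\Bigr).
\]
This formula holds iff a finite run without resets leads from $(p,x)$ to
$(p',y)$ within a single mode. Indeed, such a run projects to a path of the
graph. Conversely, a path of weight $y-x$, followed from clock value $x$, only
meets clock values in $[x,y]$. These all satisfy $\mu$, because $\mu$ defines
an interval, so the path lifts to a finite run.

Let $\Step(p,x,p',y)$ be the disjunction of $h_e(x)\wedge y=x+\tau$ over the
edges $e=(p,\tau,g,\varnothing,p')$. Without resets the clock never decreases,
so the mode changes at most $k$ times. As $\Stay$ is reflexive, we get
\[
\Free=(\Stay\cup\Step)^{2k+1},
\]
where the power denotes composition of relations on $C$.
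\end{proof}

\subsection{Durations in General}

Let $T$ be a definable set. We write the duration of a finite run from $(q,x)$
as $z-x$. In other words, $z$ is the value that the clock would finally show
if it were never reset. This choice of variable is what keeps every constraint
a difference constraint.

Let $W^n_T(q,x,z)$ mean that some finite run from $(q,x)$ to $T$ has at most
$n$ resets and has duration exactly $z-x$.

\begin{lemma}\label{lem:few}
For each $n\geq0$, the relation $W^n_T$ is definable.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:free} and induction on $n$. Cutting at the first reset,
if there is one, gives
\begin{align*}
W^0_T(q,x,z)&\iff\bigvee_{p\in Q}\bigl(\Free(q,x,p,z)\wedge T_p(z)\bigr),\\
W^{n+1}_T(q,x,z)&\iff W^0_T(q,x,z)\ \vee\\
&\qquad\bigvee_{e}\exists y\,\bigl(\Free(q,x,p,y)\wedge h_e(y)\wedge
W^n_T(p',0,z-y-\tau)\bigr),
\end{align*}
where $e$ ranges over the edges $(p,\tau,g,\{x\},p')$. Only the last conjunct
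needs comment. The formula $W^n_T(p',0,w)$ has the single free variable $w$,
so Lemma~\ref{lem:qe} turns it into a guard in $w$. Substituting $z-y-\tau$
for $w$ changes each atom $w\sim\beta$ into $z\sim y+\tau+\beta$, which is a
difference formula.
\end{proof}

For ${\sim}\in\{\leq,\geq\}$, let $M^\sim_T(q,x,z)$ mean that some finite run
from $(q,x)$ to $T$, with any number of resets, has duration $\sim z-x$.

\begin{lemma}\label{lem:all}
The relations $M^\leq_T$ and $M^\geq_T$ are definable.
\end{lemma}

\begin{proof}
Put $n=|Q|$. If a finite run has more than $n$ resets, two of its first $n+1$
resets end in the same configuration $(p,0)$. The run thus contains a cycle on
$(p,0)$ with at least one and at most $n$ resets. Deleting this cycle keeps
the endpoints, lowers the number of resets and does not increase the duration.
Therefore $T$ is reachable from $(q,x)$ iff
$\Reach_T(q,x):=\exists w\,W^n_T(q,x,w)$ holds, and
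\[
M^\leq_T(q,x,z)\iff\exists w\leq z\ W^n_T(q,x,w).
\]
For lower bounds, we claim that
\begin{align*}
M^\geq_T(q,x,z)\iff{}&\bigl(\exists w\geq z\ W^n_T(q,x,w)\bigr)\ \vee\\
&\bigvee_{p\in Q}\Bigl(\Reach_{\{(p,0)\}}(q,x)\wedge\Reach_T(p,0)\\
&\qquad\qquad\wedge\exists w\geq1\ W^n_{\{(p,0)\}}(p,0,w)\Bigr).
\end{align*}
The first disjunct clearly implies the left side. Each of the others provides
a cycle of positive duration on the way from $(q,x)$ to $T$, and repeating it
gives arbitrarily large durations. Conversely, among the finite runs from
$(q,x)$ to $T$ of duration at least $z-x$, take one with the fewest resets. If
it has at most $n$ resets, the first disjunct holds. Otherwise it contains a
cycle on some $(p,0)$ as above. By minimality this cycle has positive
duration, so the disjunct for $p$ holds.

Since the sets $\{(p,0)\}$ are definable, both right sides are definable by
Lemma~\ref{lem:few}.
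\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
The formula $\forall z\,M^\geq_C(q,x,z)$ says that finite runs of arbitrarily
large duration start at $(q,x)$. By Lemmas~\ref{lem:all} and~\ref{lem:qe}, it
is effectively equivalent to a guard. It certainly holds on $\Run(\A)$.

For the converse, write $c\Rightarrow c'$ if a finite run of duration exactly
$1$ leads from $c$ to $c'$. Each $(p,y)$ has finitely many
$\Rightarrow$-successors, because their clock values lie in $\{y,y+1,0,1\}$.
If the formula holds, arbitrarily long $\Rightarrow$-paths start at $(q,x)$.
By K\"onig's lemma an infinite one does, and concatenating its steps gives a
run.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dur}]
At state $q$, the set $\Dur^{\sim\alpha}(\A,T)$ is described by
$M^\sim_T(q,x,x+\alpha)$. Lemmas~\ref{lem:all} and~\ref{lem:qe} turn this into
a guard.
\end{proof}

\section{Conclusion}\label{sec:conc}

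We have derived the theorem of Bruy\`ere and Raskin from two bounds that do
not depend on the parameters. Between resets, the clock crosses each threshold
at most once. To compare durations with a bound, it is enough to inspect paths
and cycles with at most $|Q|$ resets. The required formulae can therefore be
written down directly, and one elimination lemma turns them into guards.

The argument covers all of equality-free PTCTL. Since equality subscripts make
model-checking undecidable \cite{BR}, they are the only kind of subscript that
has to be excluded. We have not tried to control the size of the guards, and
we have not considered dense time.

\end{document}
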